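\documentclass[a4paper,11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ssp}{\textsc{Shortest-Superstring}}
\newcommand{\tsp}{\textsc{Max-ATSP-Path}}
\newcommand{\ov}{\mathrm{ov}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\case}[1]{\medskip\noindent\textbf{Case #1: }}

\title{Peaks, Valleys and Short Superstrings:\\
A Simple Proof of Mucha's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The main theorem of Mucha's paper \emph{Lyndon Words and Short Superstrings}
states that $2M+7O\le 11L$ for every cycle of suitably rotated periodic strings.
Here $M$ is the smallest overlap on the cycle, $O$ is the total overlap and $L$ is
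the sum of the periods. This inequality is asymptotically tight, and it gave the
first approximation factor below $2\frac12$ for the shortest superstring problem.
Its proof uses a series of structural lemmas and ends with 23 cases, spread over
cycles of length two, three, four and five.

We give a short, self-contained proof of the same inequality. The bounds on
overlaps come from one observation about the positions of the largest and the
smallest suffixes of two periodic strings. A change of variables then reduces the
analysis of all cycles to three cases.
\end{abstract}

\section{Introduction}

\paragraph{The Shortest Superstring Problem}
An instance of \ssp\ is a finite set $S$ of strings. A solution is a string in
which every member of $S$ occurs, and $\OPT(S)$ is the least length of a solution.
The classical approximation algorithms first replace $S$ by a set of periodic
\emph{representative strings}. They then order the representatives so that
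neighbours overlap as much as possible, which is an instance of the maximum weight
Hamiltonian path problem in a directed graph (\tsp). To analyse such an algorithm,
one needs to know how large the overlaps of periodic strings can be.

\paragraph{Previous Results}
This scheme is due to Blum et al.~\cite{blum}. Breslauer et al.~\cite{breslauer}
showed that if each representative starts at a well chosen rotation of its period,
then the total overlap $O$ of a cycle of representatives is at most $\frac32L$,
where $L$ is the sum of their periods. Mucha~\cite{mucha} chose lexicographically
extreme rotations, and proved that $O$ can be close to this bound only if the
smallest overlap $M$ on the cycle is small:
\begin{equation}\label{eq:main}
2M+7O\le 11L .
\end{equation}
This is the Main Theorem of~\cite{mucha}. A $2\frac{11}{23}$-approximation follows
from it in a few lines.

\begin{table}[ht]
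\centering
\begin{tabular}{|l|c|c|}
\hline
Authors & Date & Factor\\
\hline
Blum, Jiang, Li, Tromp, Yannakakis~\cite{blum} & 1991 & $3$\\
Breslauer, Jiang, Jiang~\cite{breslauer} & 1997 & $2\frac{25}{42}$\\
Sweedyk~\cite{sweedyk} & 1999 & $2\frac12$\\
Mucha~\cite{mucha} & 2012 & $2\frac{11}{23}$\\
Englert, Matsakis, Vesel\'y~\cite{emv22,emv23} & 2022, 2023 & $2.475$, $2.466$\\
Chukhin, Kulikov, Mihajlin, Smal~\cite{chukhin} & 2026 & $2\frac13$\\
OpenAI~\cite{openai} & 2026 & $2$\\
\hline
\end{tabular}
\caption{Selected approximation factors for \ssp.}
\label{tab:previous}
\end{table}

The factor has since been improved (Table~\ref{tab:previous}). In particular,
Chukhin et al.~\cite{chukhin} reach $2\frac13$ by a short counting argument in
Rauzy graphs, and the $2$-approximation of~\cite{openai} has been simplified and
made to run in linear time~\cite{yamano}. These works bypass~\eqref{eq:main}. The
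papers~\cite{emv22,emv23,chukhin} compare the cycle-closing edges of an optimal
cycle cover of $S$ with $\OPT(S)$, and~\cite{openai,yamano} analyse algorithms of
a different kind. We know of no proof of~\eqref{eq:main} other than the original
one.

\paragraph{Our Results/Techniques}
We prove~\eqref{eq:main} for cycles of every length, with the original constants.
Our contribution is the proof; we claim no new approximation factor. There are two
simplifications.

The first concerns strings. We keep Mucha's idea that a long overlap restricts the
places where the extreme rotations can start. In~\cite[Lemma~4.2]{mucha} these
places are classified in detail. We need only one inequality for each of the two
rotations, and both are obtained by looking at the first mismatch of two periodic
strings (Lemma~\ref{lem:compare}). The two bounds of Breslauer et al.\ that we use
come out of the same inequalities. Playing an order of the alphabet against its
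reverse goes back to Crochemore and Perrin~\cite{crochemore}. Letting a mismatch
decide between the two orders is familiar from the proof of the runs theorem by
Bannai et al.~\cite{bannai}.

The second concerns cycles. The original analysis branches on the length of the
cycle and on the relative sizes of the periods. We follow instead the
\emph{excess} of each overlap over the period of its left string. In these terms
there are only two kinds of edges, and the argument depends mainly on whether the
second kind occurs more than once.

\paragraph{Organization of the Paper}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:algorithm} states
the theorem and recalls its algorithmic consequence. The proof occupies
Sections~\ref{sec:bounds} and~\ref{sec:proof}, which rely only on
Subsection~\ref{subsec:strings}. Section~\ref{sec:tight} shows where the known
extremal cycles appear in the proof.

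\section{Preliminaries}
\label{sec:prelim}

\subsection{Stringology}
\label{subsec:strings}

\paragraph{Basic concepts}
The alphabet is ordered, $\prec$ is the lexicographic order, and positions are
numbered from $0$. For an infinite string $U$, let $U_t$ be its suffix starting at
position $t$. A nonempty finite string is \emph{primitive} if it is not a power of
a shorter string. The strings $uv$ and $vu$ are \emph{rotations} of each other,
and are also called \emph{equivalent}.

By a \emph{periodic string} we mean $U=w^\infty=www\ldots$ with $w$ primitive. Its
suffixes are the strings $z^\infty$ with $z$ a rotation of $w$, and $U_s=U_t$
exactly when $s\equiv t\pmod{|w|}$. If $v$ and $w$ are primitive and
non-equivalent, then $v^\infty$ and $w^\infty$ have no suffix in common.

\paragraph{Peaks and valleys}
A position $t$ is a \emph{peak} of $U=w^\infty$ if $U_t$ is the largest suffix of
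$U$, and a \emph{valley} if it is the smallest. The peaks form one residue class
modulo $|w|$, and so do the valleys. Let $\alpha(w)$ be the least distance between
a peak and a valley. This number is the same for all rotations of $w$, and
\[ 0\le\alpha(w)\le |w|/2 . \]

\paragraph{Nice rotations}
A primitive string $w$ is \emph{nice} if, in $w^\infty$, either $0$ is a peak and
$\alpha(w)$ is a valley, or $0$ is a valley and $\alpha(w)$ is a peak. Every
primitive string has a nice rotation. A \emph{$w$-string} is a finite prefix of
$w^\infty$.

These are the notions of~\cite{mucha}, except that we allow $|w|=1$ and accept
both extreme rotations when $\alpha(w)=|w|/2$. So every string that is nice there
is nice here. Reversing the order of the alphabet exchanges peaks with valleys,
and preserves both $\alpha(w)$ and niceness.

\paragraph{Overlaps}
We write $\ov(x,y)$ for the longest string that is a suffix of $x$ and a prefix of
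$y$. The \emph{overlap graph} of a family of strings has an edge $x\to y$ of
weight $|\ov(x,y)|$ for each ordered pair of different members. It has no loops.

\subsection{Shortest Superstring Approximation}

The following standard reduction explains the hypotheses of the Main Theorem. We
use it only in the application to \ssp.

\begin{lemma}[Blum et al.~\cite{blum}, Breslauer et al.~\cite{breslauer}]
\label{lem:reduction}
Given $S$, one can compute in polynomial time pairwise non-equivalent nice strings
$w_1,\ldots,w_r$ and a family $R=\{x_1,\ldots,x_r\}$, with $x_i$ a $w_i$-string,
such that every member of $S$ occurs in some $x_i$,
\[ \sum_{i=1}^r|w_i|\le \OPT(S)\qquad\text{and}\qquad \OPT(R)\le 2\,\OPT(S). \]
\end{lemma}

Here the $w_i$ are rotations of the strings spelled by the cycles of a minimum
cycle cover in the prefix graph of $S$. The construction works for any prescribed
rotations, and the choice of nice ones is Mucha's. We may delete any $x_i$ that
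occurs in another member of $R$, and if a single string remains we output it.
Assume therefore that $r\ge2$ and that no member of $R$ occurs in another.

Merging the strings along a Hamiltonian path of weight $h$ in the overlap graph of
$R$ gives a superstring of length $\|R\|-h$, where $\|R\|=\sum_i|x_i|$. A heaviest
path gives one of length $\OPT(R)$.

\section{The Algorithm}
\label{sec:algorithm}

The algorithm and the statements in this section are those
of~\cite[Section~3]{mucha}.

\paragraph{Description}
Two Hamiltonian paths are computed in the overlap graph of $R$. The first comes
from a $c$-approximation algorithm for \tsp. For the second, take a maximum weight
cycle cover $\mathcal C$, delete a lightest edge of each cycle, and link the
resulting paths in any order. Let $S_1$ and $S_2$ be the corresponding
superstrings. The shorter one is returned.

\paragraph{Analysis}
For a cycle $C$, let $M_C$ and $O_C$ be the minimum and the sum of its edge
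weights, and let $L_C$ be the sum of $|w_i|$ over its vertices $x_i$.

\begin{theorem}[Main Theorem, local version]
\label{thm:local}
Let $k\ge2$, let $w_1,\ldots,w_k$ be pairwise non-equivalent nice strings, and let
$x_i$ be a $w_i$-string. Then the cycle $C=x_1\to\cdots\to x_k\to x_1$ satisfies
\[ 2M_C+7O_C\le 11L_C . \]
\end{theorem}

Let $M_{\mathcal C}$ and $O_{\mathcal C}$ be the sums of $M_C$ and $O_C$ over
$C\in\mathcal C$. The numbers $L_C$ add up to $\sum_i|w_i|$, so
Theorem~\ref{thm:local} and Lemma~\ref{lem:reduction} give the global form.

\begin{theorem}[Main Theorem, global version]
\label{thm:global}
$2M_{\mathcal C}+7O_{\mathcal C}\le 11\sum_i|w_i|\le 11\,\OPT(S)$.
\end{theorem}

\begin{corollary}
The algorithm has approximation factor $2+\frac{11(1-c)}{9-2c}$. With a
$\frac23$-approximation for \tsp~\cite{kaplan,paluch}, this is $2\frac{11}{23}$.
\end{corollary}

\begin{proof}
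A heaviest Hamiltonian path has weight $H=\|R\|-\OPT(R)$. Closing it gives a cycle
cover, so $H\le O_{\mathcal C}$. Hence
\[ |S_1|\le\|R\|-cH\le\OPT(R)+(1-c)O_{\mathcal C},\qquad
   |S_2|\le\|R\|-O_{\mathcal C}+M_{\mathcal C}\le\OPT(R)+M_{\mathcal C}. \]
Averaging with weights proportional to $7$ and $2(1-c)$, we get
\[ \min(|S_1|,|S_2|)\le
   \OPT(R)+\frac{1-c}{9-2c}\,\bigl(2M_{\mathcal C}+7O_{\mathcal C}\bigr). \]
Now apply Lemma~\ref{lem:reduction} and Theorem~\ref{thm:global}.
\end{proof}

\section{The General Bounds}
\label{sec:bounds}

Our basic observation is that, within a common prefix of two periodic strings, the
larger string has the later peaks and the earlier valleys.

\begin{lemma}
\label{lem:compare}
Let $X\succ Y$ be periodic strings with a common prefix of length $o$, and let
$0\le s\le o$.
\begin{enumerate}
\item[(a)] If $s$ is a peak of $Y$, then $X$ has no peak before $s$.
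\item[(b)] If $s$ is a valley of $X$, then $Y$ has no valley before $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Increase $o$ until it is the position of the first mismatch. Let $t<s$, and let a
bar denote the prefix of length $o-s+1$. Then $\bar X_t=\bar Y_t$ and
$\bar X_s\succ\bar Y_s$. In~(a) we get
$\bar X_t=\bar Y_t\preceq\bar Y_s\prec\bar X_s$, so $t$ is not a peak of $X$.
In~(b) we get $\bar Y_t=\bar X_t\succeq\bar X_s\succ\bar Y_s$, so $t$ is not a
valley of $Y$.
\end{proof}

From now on $w_i$ and $x_i$ are as in Theorem~\ref{thm:local}, and we put
$l_i=|w_i|$, $\alpha_i=\alpha(w_i)$ and $o_{ij}=|\ov(x_i,x_j)|$. The next lemma is
written for the indices $1,2$, but applies to any two different indices.

\begin{lemma}
\label{lem:bounds}
The overlap $o=o_{12}$ has the following properties.
\begin{enumerate}
\item[(i)] $o<l_1+\alpha_2$ and $o+\alpha_1<l_1+l_2+\alpha_2$.
\item[(ii)] If $l_1\le l_2$, then $o<l_2$.
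\item[(iii)] If $o\ge l_1$ and $o<2l_2$, then $o+\alpha_1<l_1+l_2$.
\item[(iv)] If $o\ge l_1$ and $o\ge 2l_2$, then $o+2\alpha_1<2l_1$ and
$o_{21}<l_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V=w_2^\infty$. Reversing the order of the alphabet if necessary, assume that
$0$ is a peak and $\alpha_2$ is a valley of $V$. Let $U$ be a suffix of
$w_1^\infty$ that begins with $\ov(x_1,x_2)$. Then $U\ne V$, and the two strings
have a common prefix of length $o$.

\case{1} $U\prec V$. We use Lemma~\ref{lem:compare} with $X=V$ and $Y=U$. Let $P$
be the peak of $U$ in $(0,l_1]$, and $Q$ its valley in $[0,l_1)$. The peak $0$ of
$V$ comes before $P$, so~(a) gives $P>o$. By~(b), $V$ has no valley in $(Q,o]$, so
$Q>o-l_2$. Thus $o<l_1$, and both $P$ and $Q$ lie in $(o-l_2,l_1]$, whence
$\alpha_1<l_1+l_2-o$. This proves (i) and~(ii), while (iii) and~(iv) are vacuous.

\case{2} $U\succ V$. We use Lemma~\ref{lem:compare} with $X=U$ and $Y=V$. This
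time let $P$ be the peak of $U$ in $[0,l_1)$, and $Q$ its valley in
$(\alpha_2,l_1+\alpha_2]$. Put $q=\lfloor o/l_2\rfloor$. The position $ql_2\le o$
is a peak of $V$, so~(a) gives $P\ge ql_2$. The valley $\alpha_2$ of $V$ comes
before $Q$, so~(b) gives $Q>o$. Altogether,
\begin{equation}\label{eq:PQ}
o-l_2<ql_2\le P<l_1\qquad\text{and}\qquad o<Q\le l_1+\alpha_2 .
\end{equation}
In particular $o<l_1+\alpha_2$, and both $P$ and $Q$ lie in
$(o-l_2,l_1+\alpha_2]$, which proves~(i). If $l_1\le l_2$, then~\eqref{eq:PQ}
forces $q=0$, which proves~(ii). For the other two parts assume $o\ge l_1$. Then
$P<o<Q$, and so
\begin{equation}\label{eq:alpha}
\alpha_1\le Q-P\le l_1+\alpha_2-P .
\end{equation}

\emph{Part (iii).} The claim is trivial for $o<l_2$, so let $q=1$. If $P=l_2$,
then the valley $Q-l_1$ of $U$ lies in $(o-l_1,P)$, and
$\alpha_1<l_2-(o-l_1)$ as required. Otherwise $l_2<P<2l_2$, so $P$ is not a peak
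of $V$, and
\[ V_P\prec V\prec U\preceq U_P . \]
Suppose that $P+\alpha_2\le o$. Then $V_P$ and $U_P$ begin with the same
$\alpha_2$ letters, and so does $V$, which lies between them. Deleting these
letters from $V_P\prec V$ leaves $V_{P+\alpha_2}\prec V_{\alpha_2}$, although
$\alpha_2$ is a valley. Hence $P>o-\alpha_2$, and~\eqref{eq:alpha} gives
$o+\alpha_1<l_1+2\alpha_2\le l_1+l_2$.

\smallskip
\emph{Part (iv).} Now $q\ge 2$. Adding $P\ge2l_2$ to $P>o-l_2$ gives $2P>o+l_2$,
so by~\eqref{eq:alpha}
\[ 2\alpha_1\le 2(Q-P)\le 2l_1+l_2-2P<2l_1-o\le l_1 . \]
This contains the first claim. It also shows that each peak of $w_1^\infty$ is
followed by a valley after fewer than $l_1/2$ steps. From a valley to the next
peak it therefore takes more than $l_1/2$ steps, and so the nice string $w_1$
starts at a peak. Consequently
\[ w_1^\infty\succeq U\succ V\succeq V_t\qquad\text{for every }t. \]
The pair $(x_2,x_1)$ thus falls under Case~1, with the same order of the alphabet.
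That case gives $o_{21}<l_2$.
\end{proof}

\begin{remark}
Most of these bounds were known. The first bound in~(i) and part~(ii) go back to
Breslauer et al.~\cite{breslauer}. The second bound in~(i) and part~(iii)
correspond to~\cite[Lemma~4.4]{mucha}. The last claim of~(iv) takes the place
of~\cite[Lemma~5.12]{mucha}, whose proof also observes that $w_1$ must be a
maximal rotation.
\end{remark}

\section{The Proof of the Main Theorem}
\label{sec:proof}

\subsection{Preliminaries}

We omit the subscript $C$ and read indices modulo $k$. Define the \emph{excess}
and the \emph{slack} at $x_i$ by
\[ e_i=\max(0,\;o_{i-1,i}-l_{i-1}),\qquad d_i=l_i-2e_i , \]
and put $E=\sum_ie_i$ and $D=\sum_id_i$. By Lemma~\ref{lem:bounds}(i) we have
$e_i\le\alpha_i\le l_i/2$, so $d_i\ge0$. Since $O\le L+E$ and $L=2E+D$, we have
$11L-7O\ge 4L-7E=E+4D$. The theorem therefore holds whenever
\begin{equation}\label{eq:goal}
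2M\le E+4D .
\end{equation}
Each edge of the cycle provides a bound on $M$:
\begin{equation}\label{eq:M}
M\le o_{i,i+1}\le l_i+e_{i+1}=2e_i+d_i+e_{i+1}.
\end{equation}
Call the edge $x_i\to x_{i+1}$ \emph{gentle} if
\begin{equation}\label{eq:gentle}
e_i\le e_{i+1}+d_{i+1},
\end{equation}
or equivalently $e_i+e_{i+1}\le l_{i+1}$. Otherwise call it a \emph{drop}.

\begin{lemma}
\label{lem:drop}
If $x_i\to x_{i+1}$ is a drop, then $e_{i+1}\le d_i$. Moreover, $o_{i,i+1}<l_i$ or
$o_{i+1,i}<l_{i+1}$.
\end{lemma}

\begin{proof}
If $o_{i,i+1}<l_i$, then $e_{i+1}=0$ and we are done. Otherwise
$o_{i,i+1}=l_i+e_{i+1}$, and part (iii) or~(iv) of Lemma~\ref{lem:bounds} applies.
As $e_i\le\alpha_i$, part~(iii) would give $e_{i+1}+e_i<l_{i+1}$ and make the edge
gentle. So~(iv) applies, and gives $e_{i+1}+2e_i<l_i$ and $o_{i+1,i}<l_{i+1}$.
\end{proof}

\subsection{The Proof of Theorem~\ref{thm:local}}

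\begin{proof}
We distinguish cases by the number of drops on the cycle.

\case{1} \emph{There are at least two drops.} Let two of them enter $x_i$ and
$x_j$, where $i\ne j$. Then $e_i\le d_{i-1}$ and $e_j\le d_{j-1}$ by
Lemma~\ref{lem:drop}. Adding~\eqref{eq:M} for $i$ and for $j$ gives
\[ 2M\le 2(d_{i-1}+d_{j-1})+(d_i+d_j)+(e_{i+1}+e_{j+1})\le 3D+E , \]
and~\eqref{eq:goal} follows.

\case{2} \emph{There is no drop, or there is exactly one and $k\ge3$.} We first
choose the starting vertex of the cycle so that $x_2\to x_3$ is gentle and
\begin{equation}\label{eq:start}
e_1+d_1\le D .
\end{equation}
If there is a drop, let it be $x_k\to x_1$. Then $x_2\to x_3$ is a different edge,
and $e_1\le d_k$ gives~\eqref{eq:start}. If there is none, let $l_1$ be the
smallest period. By Lemma~\ref{lem:bounds}(ii) we have
$l_1+e_2=\max(l_1,o_{12})\le l_2$, that is, $2e_1+d_1\le e_2+d_2$.
Summing~\eqref{eq:gentle} over $i=2,\ldots,k$ gives $e_2+d_2\le e_1+D$, and
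again~\eqref{eq:start} follows.

Now apply~\eqref{eq:M} with $i=1$, then~\eqref{eq:start}, and
then~\eqref{eq:gentle} with $i=2$:
\[ 2M\le 4e_1+2d_1+2e_2\le 3D+e_1+2e_2\le 3D+e_1+e_2+e_3+d_3 . \]
If $k\ge3$, then $e_1+e_2+e_3\le E$ and $d_3\le D$. If $k=2$, then $e_1+e_2=E$ and
$e_3+d_3=e_1+d_1\le D$. Either way we obtain~\eqref{eq:goal}.

\case{3} \emph{There is exactly one drop and $k=2$.} By the second claim of
Lemma~\ref{lem:drop}, we can number the two vertices so that $o_{21}<l_2$.
Lemma~\ref{lem:bounds}(i), applied to both edges, gives $o_{12}\le l_1+\alpha_2$
and $o_{21}+\alpha_2\le l_2+2l_1$. Since $M\le o_{12}$, we get directly
\begin{align*}
2M+7O\le 9o_{12}+7o_{21}
 &\le 9l_1+8\alpha_2+(o_{21}+\alpha_2)+6o_{21}\\
 &\le 9l_1+4l_2+(l_2+2l_1)+6l_2=11L. \qedhere
\end{align*}
\end{proof}

\section{Tight examples}
\label{sec:tight}

Mucha~\cite[Examples~6.1 and~6.2]{mucha} constructs a family of $2$-cycles and a
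family of $3$-cycles for which $11L-2M-7O$ stays bounded as $L$ grows. Starting
each cycle at its smallest period and ignoring additive constants, their
parameters are as follows.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$k$ & $(l_i)$ & $(o_{i,i+1})$ & $(e_i)$ & $(d_i)$ & $2M$ & $E+4D$\\
\hline
$2$ & $(2n,3n)$ & $(3n,4n)$ & $(n,n)$ & $(0,n)$ & $6n$ & $6n$\\
$3$ & $(2n,6n,5n)$ & $(5n,8n,6n)$ & $(n,3n,2n)$ & $(0,0,n)$ & $10n$ & $10n$\\
\hline
\end{tabular}
\end{center}

For large $n$, the first family has no drop and the second has the single drop
$x_3\to x_1$. They realize the two alternatives of Case~2 in the proof of
Theorem~\ref{thm:local}. For both, every step of the final chain of inequalities
in that case is tight up to an additive constant.

\end{document}
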